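\documentclass[11pt, a4paper]{article}
\usepackage{times, a4wide}
\usepackage[british]{babel}
\usepackage{enumerate, amsmath, amsfonts, amssymb, latexsym, theorem}

\theoremstyle{change}
{\theorembodyfont{\itshape} \newtheorem{thm}{Theorem.}[section]}
{\theorembodyfont{\itshape} \newtheorem{lem}[thm]{Lemma.}}
{\theorembodyfont{\itshape} \newtheorem{prop}[thm]{Proposition.}}
{\theorembodyfont{\itshape} \newtheorem{cor}[thm]{Corollary.}}
{\theorembodyfont{\rmfamily} \newtheorem{rem}[thm]{Remark.}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{tr}}
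\newcommand{\dX}{\partial_X}
\newcommand{\dY}{\partial_Y}
\newcommand{\pf}{{\bf Proof. }}
\newcommand{\qed}{\hspace*{.5cm}\hfill$\Box$}

\begin{document}

\title{On the $3$-adic coefficient fields of newforms of level $27$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the analogue of Buzzard's boundedness question for the newforms of
level~$27$ with trivial or quadratic character, all of which are supercuspidal
at~$3$: in every weight, their coefficient fields have local degree at
most~$2$ at~$3$. We also show that in each weight $k\equiv 4 \bmod 6$ at most
two of the $4(k-1)/3$ newforms have rational coefficients.
\end{abstract}

\section{Introduction}

Let $\chi$ be the quadratic character modulo~$3$. For $k\ge 2$ write $\cN_k$
for the set of normalised newforms in $S_k(27,\chi^k)$, and $K_f$ for the
coefficient field of $f\in\cN_k$. Our main result is as follows.

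\begin{thm}\label{mainthm}
Let $k\ge 2$.
\begin{enumerate}[(a)]
\item For every $f\in\cN_k$ and every prime $\lambda\mid 3$ of~$K_f$ one has
$[K_{f,\lambda}:\QQ_3]\le 2$.
\item The numbers $a_2(f)$, $f\in\cN_k$, are pairwise distinct, and
$K_f=\QQ(a_2(f))$.
\item Suppose $k\equiv 4 \bmod 6$. Then $\cN_k$ has $4(k-1)/3$ elements, and
$3$ is unramified in every~$K_f$. Exactly two Galois orbits in~$\cN_k$ have odd
cardinality, and twisting by~$\chi$ exchanges them.
\end{enumerate}
\end{thm}

The bound in (a) is attained already in weight~$4$. Part~(c) has an immediate
consequence.

\begin{cor}\label{corrat}
For $k\equiv 4\bmod 6$ there is, up to twist by~$\chi$, at most one newform of
weight~$k$ on~$\Gamma_0(27)$ with rational coefficients. \qed
\end{cor}

From (a) we shall deduce a finiteness statement.

\begin{cor}\label{corfin}
For each $h\ge1$ the $q$-expansions of the forms in $\bigcup_{k\ge 2}\cN_k$
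have only finitely many reductions modulo~$3^h$.
\end{cor}

Buzzard (\cite{B}, Question~4.4) asked whether the $p$-adic coefficient fields
of the eigenforms of a fixed level~$N$ have bounded degree over~$\QQ_p$ as the
weight varies. Calegari and Emerton (\cite{CE}) made a conjecture implying a
positive answer. Kiming, Rustom and Wiese (\cite{KRW}) related the question to
their conjecture that there are finitely many eigenforms modulo~$p^h$. These
problems were posed for $p\nmid N$, and we do not address that case.
Theorem~\ref{mainthm}(a) and Corollary~\ref{corfin} settle their analogues for
$(N,p)=(27,3)$ and characters of order at most~$2$.

The earlier cases of bounded degree known to us concern forms of finite slope
near the boundary of weight space. There the slopes of~$U_p$ have bounded
multiplicities, by work of Buzzard and Kilford (\cite{BK}), Roe (\cite{Roe}),
and Liu, Wan and Xiao (\cite{LWX}). That method does not apply to~$\cN_k$, on
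which $U_3$ vanishes. We know of no previous positive result for forms that are
supercuspidal at~$p$.

Roberts (\cite{Rob}, Conjecture~1.1) predicts that there is no rational newform
without complex multiplication in large weight. At level~$27$ his table
contains a single twist class, in weight~$4$. Corollary~\ref{corrat} does not
prove the conjecture at this level. For a third of the even weights, it reduces
the number of candidates from linear in~$k$ to one twist class. Part~(b) is in
line with Tsaknias's generalisation of Maeda's conjecture (\cite{Ts}).

The proof has two steps. First, the classical method of Brandt matrices (see
\cite{Pi}) and the supercuspidal type at~$3$ express $T_2$ through the
substitution $(x,y)\mapsto(x+y,x-y)$ on binary forms. Second, the resulting
matrices are $3$-adically small perturbations of a diagonalisable vector field,
and we diagonalise them one $3$-adic digit at a time. This second step is a
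$3$-adic form of the iterative diagonalisation used for discrete
Schr\"odinger operators (see \cite{Po} and~\cite{KPS}). We prove the version
that we need in full.

\subsection*{Notations}

We fix embeddings of $\overline\QQ$ into $\CC$ and into~$\overline\QQ_3$. The
valuation~$v$ satisfies $v(3)=1$. We write $\QQ_9$ for the unramified quadratic
extension of~$\QQ_3$, $\ZZ_9$ for its ring of integers and $\Phi$ for its
non-trivial automorphism. Thus $\sqrt{-1},\sqrt2\in\ZZ_9^\times$ and
$\Phi(\sqrt2)=-\sqrt2$. We put $\zeta=(-1+\sqrt{-3})/2$, $n=k-2$ and
$d=\lfloor k/3\rfloor$. By $R_m$ we mean the space of forms of degree~$m$ in
$X$ and~$Y$, over a field that will be clear from the context; it is zero for
$m<0$.

\section{On the Hecke operator $T_2$}

Let $\BB$ be the quaternion algebra over~$\QQ$ with $\bi^2=-1$, $\bj^2=-3$ and
$\bi\bj=-\bj\bi$. It is ramified at $3$ and~$\infty$. Put
$$\omega=(-1+\bj)/2,\qquad \delta=1+\bi,\qquad
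\omega'=\delta\omega\delta^{-1}.$$
The order $\cO=\ZZ[\omega]+\ZZ[\omega]\bi$ is maximal and has class number one.
Its unit group is $\langle\omega,\bi\rangle$, of order~$12$, and
$\Gamma:=\cO[1/3]^\times=\cO^\times\bj^\ZZ$. Let $D=\BB\otimes\QQ_3$ and
$U^m=1+\bj^m(\cO\otimes\ZZ_3)$ for $m\ge1$.

We let $\BB$ act on $\CC x\oplus\CC y$ by
$$\bi x=y,\quad \bi y=-x,\quad \bj x=\sqrt{-3}\,x,\quad \bj y=-\sqrt{-3}\,y.$$
Then $\BB^\times$ acts on the space~$V$ of forms of degree~$n$ in $x$ and~$y$.
Let $\cS$ be the space of smooth functions $\varphi:D^\times\to V$ with
$\varphi(\gamma g)=\gamma\varphi(g)$ for $\gamma\in\Gamma$. As the class number
is one, this is the space of automorphic forms on~$\BB^\times$ of weight~$V$
which are unramified away from~$3$.

The three right ideals of~$\cO$ of norm~$2$ are generated by the
$\omega^a\delta$; they are distinct because
$\delta^{-1}\omega\delta=(-1-\bi\bj)/2\notin\cO$. Hence
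\begin{equation}\label{eqT}
(T_2\varphi)(g)=\sum_{a=0}^2\omega^a\delta\cdot\varphi(\delta^{-1}\omega^{-a}g).
\end{equation}
We use the Jacquet--Langlands correspondence in the following form (see
\cite{JL}, \S\S15--16, and \cite{BH}, \S56).

\begin{prop}[Jacquet, Langlands]\label{propjl}
Apart from one-dimensional constituents occurring for $k=2$, the
$D^\times$-module~$\cS$ is a direct sum of irreducible
representations~$\tau_f$. Here $f$ runs through the newforms of weight~$k$ and
level a power of~$3$ which are square-integrable at~$3$. The operator $T_2$
acts on~$\tau_f$ by~$a_2(f)$. The level of~$f$ is~$27$ if and only if $\tau_f$
is trivial on~$U^2$ but not on~$U^1$. \qed
\end{prop}

The forms of level~$27$ occurring here are exactly those of~$\cN_k$. Indeed,
$1+3\ZZ_3\subset U^2$, so their character has conductor dividing~$3$, and it
equals~$\chi^k$ by parity. Conversely, a twist of the Steinberg representation
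cannot have conductor~$27$, and a principal series of conductor~$27$ has a
central character of conductor at least~$9$. So every $f\in\cN_k$ is
supercuspidal at~$3$. Note also that a character of~$D^\times$ trivial on~$U^2$
is trivial on~$U^1$, since the two groups have the same reduced norms.

We now define the matrices that will describe~$T_2$. Put $X=x^3$ and $Y=y^3$.
The eigenspaces of~$\omega$ on~$V$ are the spaces $x^sy^rR_m$ with
$0\le r,s\le2$ and $r+s+3m=n$. The eigenvalue is $\zeta^{s-r}$. We single out
two of them:
$$\begin{array}{c|ccc}
k & 3d & 3d+1 & 3d+2\\ \hline
W & xR_{d-1} & x^2R_{d-1} & x^2yR_{d-1}\\
W_0 & x^2y^2R_{d-2} & xyR_{d-1} & R_d
\end{array}$$
On $W_0$ the eigenvalue is~$1$, and on $W$ it is some $\vartheta\ne1$. Let $P$
and $P_0$ be the projectors onto $W$ and $W_0$ which commute with~$\omega$. Let
$H$ be the substitution $(x,y)\mapsto(x+y,x-y)$. We set
$$K=PH:W\to W,\qquad C=P_0H:W\to W_0,\qquad C'=PH:W_0\to W.$$
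These maps have integral matrices in the monomial bases. Finally, let
$$N=C'C \ \text{ if } k\not\equiv2 \bmod 3,\qquad
N=CC' \ \text{ if } k\equiv 2 \bmod 3,$$
and put $\epsilon=|\dim W-\dim W_0|\in\{0,1\}$.

\begin{prop}\label{propmodel}
The polynomial $\prod_{f\in\cN_k}(t-a_2(f))$ divides
$F_{\rm I}(t)F_{\rm II}(t)$ and has the same set of roots, where
$$F_{\rm I}(t)=\det\bigl(t^2-9(-1)^kK^2\bigr),\qquad
F_{\rm II}(t)=t^{-\epsilon}\det\bigl(t^2-9(-1)^kN\bigr).$$
\end{prop}

\pf
Identify $U^1/U^2$ with $\FF_9=\FF_3[\bi]$ by $1+z\bj\mapsto z$. Then $\omega$
and $\omega'$ correspond to $-1$ and~$-\bi$, so they form a basis. Conjugation
by~$D^\times$ acts through the group generated by $z\mapsto\bi z$ and
$z\mapsto\bar z$. There are therefore two orbits of non-trivial characters of
$U^1/U^2$. They are represented by $\psi_{\rm I}$ and $\psi_{\rm II}$, where
$$\psi_{\rm I}(\omega)=\psi_{\rm I}(\omega')=\vartheta,\qquad
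\psi_{\rm II}(\omega)=\vartheta,\quad\psi_{\rm II}(\omega')=1.$$
By Proposition~\ref{propjl} and Clifford theory, a constituent of~$\cS$
contains one of these two characters if and only if it is $\tau_f$ with
$f\in\cN_k$. So it suffices to show that $F_{\rm I}$ and $F_{\rm II}$ are the
characteristic polynomials of~$T_2$ on the two eigenspaces of~$U^1$.

Let $\psi$ be one of the two characters. We have
$D^\times/U^1=\FF_9^\times\rtimes\bj^\ZZ$, and the image of~$\Gamma$ is
$\langle\bi\rangle\rtimes\bj^\ZZ$. Hence
$$D^\times=\Gamma U^1\sqcup\Gamma\delta^{-1}U^1,\qquad
\Gamma\cap U^1=\langle\omega\rangle.$$
Thus a function $\varphi\in\cS$ with $\varphi(gu)=\psi(u)\varphi(g)$ for
$u\in U^1$ is the same as a pair $w=\varphi(1)$, $w'=\varphi(\delta^{-1})$ with
$\omega w=\psi(\omega)w$ and $\omega w'=\psi(\omega')w'$.

Let $P'$ be the projector onto the $\psi(\omega')$-eigenspace of~$\omega$; it
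is $P$ or~$P_0$. Since $\delta^{-2}=\bi\cdot(-1/2)$ and $-1/2\in U^2$, we have
$\varphi(\delta^{-2})=\bi w$. Using
$\delta^{-1}\omega^{-a}\delta^{-1}=\delta^{-2}\omega'^{-a}$ and
$\delta\bi=-\bar\delta$, we obtain from~\eqref{eqT}
$$(T_2\varphi)(1)=3P\delta w',\qquad
(T_2\varphi)(\delta^{-1})=3(-1)^kP'\bar\delta w.$$
Let $\sigma$ be the substitution $(x,y)\mapsto(x,-y)$. It commutes with the
projectors, and on~$V$ we have $\delta=H\sigma$ and $\bar\delta=\sigma H$. In
the coordinates $(w,\sigma w')$ the operator~$T_2$ therefore becomes
$$3\begin{pmatrix}0&K\\(-1)^kK&0\end{pmatrix}\ \text{ for }\psi_{\rm I},
\qquad
3\begin{pmatrix}0&C'\\(-1)^kC&0\end{pmatrix}\ \text{ for }\psi_{\rm II}.$$
The characteristic polynomials are as claimed.
\qed
\medskip

We next write $K$, $C$ and $C'$ in terms of differential operators. For
$h\ge0$ let $\cA_h$ be the $\ZZ_9$-span of the operators
$$3^{\max(b+c,\,h)}\,Q\,\frac{\dX^b}{b!}\frac{\dY^c}{c!},
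\qquad Q\in\ZZ_9[X,Y],\quad b,c\ge0.$$
Leibniz's rule gives $\cA_h\cA_{h'}\subset\cA_{h+h'}$. Taylor's formula shows
that $\cA_h$ is invariant under changes of variables in $\GL_2(\ZZ_9)$.

From now on we identify $x^sy^rR_m$ with~$R_m$, and $H$ denotes the
substitution $(X,Y)\mapsto(X+Y,X-Y)$. It is invertible over~$\ZZ_9$, and
$H^2=2^m$ on~$R_m$.

\begin{lem}\label{lemexp}
We have $K=S_KH$, $C=S_CH$ and $C'=S_{C'}H$, where $S_K$, $S_C$, $S_{C'}$ are
homogeneous operators in~$\cA_0$ with the following leading terms:
$$\begin{array}{c|lll}
k & S_K & S_C & S_{C'}\\ \hline
3d & 1+3Y\dX & 3(\dX+\dY) & X\ \ (*)\\
3d+1 & 1+3(2Y\dX+Y\dY) & 2+3(Y\dX+X\dY) & 1-3Y\dY\\
3d+2 & 1+3(-Y\dX+(X-Y)\dY) & X-Y\ \ (*) & 3\dY
\end{array}$$
The entries marked $(*)$ are valid modulo~$\cA_1$, the others modulo~$\cA_2$.
\end{lem}

\pf
Consider one of the three maps, with source $x^sy^rR_m$ and target
$x^{s'}y^{r'}R_{m'}$. Put $g=(x+y)^s(x-y)^r$. For $F\in R_m$ and $G=HF$ we have
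$$F\bigl((x+y)^3,(x-y)^3\bigr)=G(X+3xy^2,\;Y+3x^2y).$$
For a form~$q$ of degree congruent to $n$ modulo~$3$, define
$\langle q\rangle$ by keeping the monomials whose exponent of~$y$ is
$\equiv r' \bmod 3$ and dividing by $x^{s'}y^{r'}$. This is a polynomial in $X$
and~$Y$. By Taylor's formula our map is $SH$, with
$$S=\sum_{b+c\le m+1}3^{b+c}\,\bigl\langle g\,(xy^2)^b(x^2y)^c\bigr\rangle\,
\frac{\dX^b}{b!}\frac{\dY^c}{c!}.$$
Hence $S\equiv\langle g\rangle+3\langle gxy^2\rangle\dX
+3\langle gx^2y\rangle\dY$ modulo~$\cA_2$.

For the source~$W$, the three values of~$g$ are $x+y$, $x^2+2xy+y^2$ and
$x^3+x^2y-xy^2-y^3$. For the source~$W_0$ they are $x^4-2x^2y^2+y^4$, $x^2-y^2$
and~$1$. The table is read off from these. (If the source is zero there is
nothing to prove.)
\qed

\section{Proof and remarks}

We first prove two lemmas on $3$-adic diagonalisation, and then apply them to
$K^2$ and~$N$.

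Let $\cB$ be the set of matrices $M=(M_{a,b})_{a,b\in\ZZ}$ over~$\ZZ_9$ such
that for all $a,b,t\in\ZZ$
\begin{align}
v(M_{a,b})&\ge\max(1,|a-b|/2),\label{B1}\\
v(M_{a+t,b+t}-M_{a,b})&\ge1+v(t).\label{B2}
\end{align}
This is a $\ZZ_9$-module, closed under products and complete for the supremum
norm. Let $\theta$ be the diagonal matrix with $\theta_{a,a}=a$. For a finite
extension $L/\QQ_9$, all these matrices act on the Banach space $c_0(\ZZ,L)$ of
sequences tending to zero. We denote its standard basis by $(e_a)$.

\begin{lem}\label{lemdiag}
Let $M\in\cB$, and suppose that $A=\theta+M$ preserves the span of
$e_0,\dots,e_m$. Then on this span $A$ has $m+1$ distinct eigenvalues
$\mu_0,\dots,\mu_m\in\ZZ_9$, and $\mu_a$ has an eigenvector congruent to~$e_a$
modulo~$3$.
\end{lem}

\pf
For a matrix~$Z$ write $Z=Z^{\rm in}+Z^{\rm out}$, where $Z^{\rm in}$ consists
of the entries with $a\equiv b\bmod3$. If $Z\in\cB$, then both parts lie
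in~$\cB$. We look for $Z=Z^{\rm out}$ and $M'=M'^{\,\rm in}$ in~$\cB$ with
$$(\theta+M)(1+Z)=(1+Z)(\theta+M').$$
Separating the two parts, this equation reads
$$M'=(M+MZ)^{\rm in},\qquad
[\theta,Z]=Z\,(M+MZ)^{\rm in}-(M+MZ)^{\rm out}.$$
We have $[\theta,Z]_{a,b}=(a-b)Z_{a,b}$. For $a\not\equiv b \bmod 3$ the factor
$a-b$ is a unit, and division by it preserves \eqref{B1} and~\eqref{B2}. So the
second equation is a fixed point equation on~$\cB^{\rm out}$. The corresponding
map is a contraction, because all entries of $M$ and~$Z$ are divisible by~$3$.
Hence $Z$ and $M'$ exist.

The matrix $\theta+M'$ is block diagonal for the classes modulo~$3$. Index the
class of $r\in\{0,1,2\}$ by $a\mapsto r+3a$. Its block is then
$$(r+M'_{r,r})+3(\theta+M''),\qquad
M''_{a,b}=\begin{cases}
M'_{r+3a,r+3b}/3, & a\ne b,\\
(M'_{r+3a,r+3a}-M'_{r,r})/3, & a=b.
\end{cases}$$
We claim that $M''\in\cB$. For $a\ne b$ we have
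$$v(M''_{a,b})\ge\tfrac32|a-b|-1\ge\tfrac12|a-b|>0.$$
This gives~\eqref{B1} off the diagonal, as $v$ is integer-valued on~$\QQ_9$. On
the diagonal, \eqref{B1} follows from \eqref{B2} for~$M'$ with $t=3a$.
Condition~\eqref{B2} for $M''$ and~$t$ follows from \eqref{B2} for $M'$
and~$3t$. This proves the claim.

We can therefore repeat the construction in each block. After $h$ steps we
obtain an automorphism $U\equiv1\bmod3$ of $c_0(\ZZ,L)$ with the following
properties.
\begin{enumerate}[(i)]
\item $U^{-1}AU$ is block diagonal for the classes modulo~$3^h$.
\item The block of the class of~$r$, for $0\le r<3^h$, is congruent
modulo~$3^h$ to a scalar $c_{h,r}\in\ZZ_9$.
\item $v(c_{h,r}-c_{h,r'})=v(r-r')<h$ for $r\ne r'$.
\end{enumerate}
For (iii), note that $r$ and $r'$ are separated at the step given by their
first differing digit, and that $r+M'_{r,r}\equiv r \bmod 3$ in each step.

Now let $\mu\in L$ be an eigenvalue of~$A$ on the span of $e_0,\dots,e_m$, and
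let $\mathcal E$ be its generalised eigenspace in that span. Take $h$ with
$3^h>m$. By~(ii), $U^{-1}AU-\mu$ is invertible on every block with
$v(\mu-c_{h,r})<h$. Together with~(iii), this shows that there is exactly
one~$r$ with $v(\mu-c_{h,r})\ge h$, and that $U^{-1}\mathcal E$ is supported on
the class of~$r$.

Since $U\equiv1\bmod3$, the reduction of the unit ball of~$\mathcal E$ is
supported both on this class and on $\{0,\dots,m\}$. Hence $r\le m$, the space
$\mathcal E$ is a line, and it reduces to the line spanned by~$e_r$. In
particular $r$ does not depend on~$h$, and $\mu=\lim_hc_{h,r}\in\ZZ_9$. Thus
all eigenvalues are simple, lie in~$\ZZ_9$ and are determined by their
index~$r$. The lemma follows.
\qed

\begin{lem}\label{lemop}
Let $\xi,\eta$ be a basis of $\ZZ_9X\oplus\ZZ_9Y$. Let $E$ be the derivation
with $E\xi=\alpha\xi$ and $E\eta=\beta\eta$, where $\alpha,\beta\in\ZZ_9$ and
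$\beta-\alpha$ is a unit. Let $c\in\ZZ_9$, and let $Z\in\cA_2$ be homogeneous
of degree zero.

Then $c+3E+Z$ has $m+1$ distinct eigenvalues $\lambda_0,\dots,\lambda_m$
on~$R_m$. They lie in $c+3\ZZ_9$, and $\lambda_a$ has an eigenvector congruent
to $\xi^{m-a}\eta^a$ modulo~$3$.
\end{lem}

\pf
Let the operators act on the Laurent monomials $e_a=\xi^{m-a}\eta^a$,
$a\in\ZZ$. Then $E=m\alpha+(\beta-\alpha)\theta$. By Lemma~\ref{lemdiag} it
suffices to show that the matrix of $Z/3$ lies in~$\cB$.

In the coordinates $\xi,\eta$, the operator $Z/3$ is a $\ZZ_9$-linear
combination of the operators
$$3^{\max(b,2)-1}\,\xi^{b-l}\eta^{l}\,
\frac{\partial_\xi^{b_1}}{b_1!}\frac{\partial_\eta^{b_2}}{b_2!},
\qquad b=b_1+b_2,\quad 0\le l\le b.$$
Such an operator sends $e_a$ to
$3^{\max(b,2)-1}\binom{m-a}{b_1}\binom{a}{b_2}\,e_{a+l-b_2}$. We have
$|l-b_2|\le b$ and $\max(b,2)-1\ge\max(1,b/2)$, which gives~\eqref{B1}.
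Moreover $\max(b,2)-1-v(b!)\ge1$: this is clear for $b\le2$, and for $b\ge3$ it
follows from $v(b!)\le(b-1)/2$. So the coefficient is a polynomial in~$a$ with
coefficients in~$3\ZZ_3$, which gives~\eqref{B2}.
\qed
\medskip

{\bf Proof of Theorem~\ref{mainthm}.}
We determine the roots of $F_{\rm I}$ and of~$F_{\rm II}$. For an operator~$S$
we write $S^H=HSH^{-1}$.

\smallskip
\emph{The roots of $F_{\rm I}$.} We may assume $d\ge1$. Put $m=d-1$. By
Lemma~\ref{lemexp} we have $S_K\equiv1+3E_0$ modulo~$\cA_2$, with a
derivation~$E_0$. Hence on~$R_m$
$$2^{-m}K^2=S_KS_K^H\equiv1+3E \bmod \cA_2,\qquad E=E_0+E_0^H.$$
On linear forms $H^2$ is scalar, so $E$ commutes with~$H$. The forms
$\xi=X+(\sqrt2-1)Y$ and $\eta=\Phi(\xi)$ are a $\ZZ_9$-basis of eigenvectors
of~$H$, with eigenvalues $\sqrt2$ and~$-\sqrt2$. They are therefore
eigenvectors of~$E$, say with eigenvalues $\alpha$ and~$\beta$.

For $k=3d$, $3d+1$, $3d+2$ the map $E_0H$ sends $(X,Y)$ to $(Y,Y)$, $(3Y,Y)$,
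$(X-2Y,-X)$, respectively. Its trace is~$1$ in each case. Consequently
$$\sqrt2\,(\alpha-\beta)=\Tr(EH)=2\,\Tr(E_0H)=2,$$
and $\alpha-\beta$ is a unit.

By Lemma~\ref{lemop}, $K^2$ has $d$ distinct eigenvalues in $2^m+3\ZZ_9$, with
eigenlines defined over~$\QQ_9$. As $K$ preserves these lines, it has
eigenvalues $\kappa_0,\dots,\kappa_m\in\ZZ_9^\times$ with distinct squares.
Here $\kappa_a$ has an eigenvector congruent to $\xi^{m-a}\eta^a$. The matrix
of~$K$ is rational, and $\Phi$ exchanges $\xi$ and~$\eta$. Hence
\begin{equation}\label{eqfrob}
\Phi(\kappa_a)=\kappa_{m-a}.
\end{equation}
So $F_{\rm I}$ has the $2d$ distinct roots
$\pm3\sqrt{-1}^{\,k}\kappa_a\in\QQ_9$. Their squares are congruent
modulo~$27$ to $9(-1)^{k+d-1}$.

\smallskip
\emph{The roots of $F_{\rm II}$.} Let $R_m$ be the space on which $N$ acts. One
checks on linear forms that
$$(\dX+\dY)^H=\dX,\qquad \dY^H=\tfrac12(\dX-\dY),\qquad
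(Y\dX+X\dY)^H=X\dX-Y\dY.$$
Lemma~\ref{lemexp} then gives the following congruences modulo~$\cA_2$:
$$2^{-m}N=\begin{cases}
S_{C'}S_C^H\equiv 3X\dX, & k=3d,\\
S_{C'}S_C^H\equiv 2+3(X\dX-3Y\dY), & k=3d+1,\\
S_CS_{C'}^H\equiv \tfrac32(X-Y)(\dX-\dY), & k=3d+2.
\end{cases}$$
Lemma~\ref{lemop} applies in each case. In the first two we take
$(\xi,\eta)=(X,Y)$, with $(\alpha,\beta)=(1,0)$ and $(1,-3)$. In the third we
take $(\xi,\eta)=(X+Y,X-Y)$, with $(\alpha,\beta)=(0,1)$. So the eigenvalues
of~$N$ are distinct and lie in~$\ZZ_9$. Since $N$, $\xi$ and~$\eta$ are
rational, $\Phi$ fixes each eigenline, and the eigenvalues lie in~$\ZZ_3$.

If $k=3d+1$, then $\epsilon=0$ and the eigenvalues are units. Otherwise
$\epsilon=1$; then $N$ factors through a space of smaller dimension, so exactly
one eigenvalue is zero. In all cases $F_{\rm II}$ has simple roots, and their
squares lie in~$\ZZ_3$.

\smallskip
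\emph{Conclusion.} The squares of the roots have the following residues
modulo~$27$:
$$\begin{array}{c|ccc}
k & 3d & 3d+1 & 3d+2\\ \hline
F_{\rm I} & 18 & 9 & 18\\
F_{\rm II} & 0 & 18 & 0
\end{array}$$
Thus $F_{\rm I}F_{\rm II}$ has simple roots, and Proposition~\ref{propmodel}
shows that
$$\prod_{f\in\cN_k}(t-a_2(f))=F_{\rm I}(t)F_{\rm II}(t).$$
In particular $f\mapsto a_2(f)$ is injective on~$\cN_k$. As Galois conjugation
preserves~$\cN_k$, an automorphism fixing $a_2(f)$ fixes~$f$. This proves~(b).

By~(b), each completion of~$K_f$ above~$3$ is generated over~$\QQ_3$ by a root
of $F_{\rm I}F_{\rm II}$. Such a root lies in~$\QQ_9$ or has its square
in~$\QQ_3$. This proves~(a).

Finally, let $k\equiv4\bmod6$. Then $k=3d+1$ with $d$ odd, and
$F_{\rm I}F_{\rm II}$ has degree~$4d$. Each root of~$F_{\rm II}$ is $3$ times a
square root of an element of $2+3\ZZ_3$, so it generates~$\QQ_9$. Hence all
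roots of $F_{\rm I}F_{\rm II}$ lie in~$\QQ_9$, and $3$ is unramified in
every~$K_f$. Moreover, all irreducible factors of~$F_{\rm II}$ over~$\QQ$ have
even degree.

As $k$ is even, we have $F_{\rm I}(t)=\det(t-3K)\det(t+3K)$ in~$\QQ[t]$.
By~\eqref{eqfrob} each of the two factors has exactly one root in~$\QQ_3$,
namely the one with $2a=d-1$, and its other roots have degree~$2$ over~$\QQ_3$.
So each of the two has exactly one irreducible factor of odd degree over~$\QQ$.
Twisting by~$\chi$ does not change the conductor of a supercuspidal
representation of conductor~$27$, so it preserves~$\cN_k$. It replaces $a_2(f)$
by~$-a_2(f)$, and hence exchanges these two factors. This proves~(c).
\qed
\medskip

{\bf Proof of Corollary~\ref{corfin}.}
We follow the argument of \cite{KRW}, \S2. By Theorem~\ref{mainthm}(a), all
coefficients of all the forms lie in the ring of integers~$\cO_L$ of
$L=\QQ_3(\sqrt{-1},\sqrt3)$. The attached $3$-adic Galois representations can
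be realised over~$\cO_L$, and they are unramified outside $\{3,\infty\}$. By
the Hermite--Minkowski theorem there are only finitely many such
representations into $\GL_2(\cO_L/3^h)$. The trace and determinant of the
representation, together with $a_3(f)=0$, determine the $q$-expansion
modulo~$3^h$.
\qed

\begin{rem}
For $k=4$ one finds $K=1$ and $N=2$, so the values of $a_2$ are $\pm3$ and
$\pm3\sqrt2$. Thus Theorem~\ref{mainthm}(a) and Corollary~\ref{corrat} are
sharp in this weight. For $k=6$ one finds
$K=\left(\begin{smallmatrix}1&1\\4&2\end{smallmatrix}\right)$ and
$N=\left(\begin{smallmatrix}6&0\\0&0\end{smallmatrix}\right)$. The seven values
of $a_2$ are then $\pm\frac32(3\pm\sqrt{17})$, $\pm3\sqrt6$ and~$0$.
\end{rem}

\begin{rem}
If $k\equiv0,2\bmod6$, then $d$ is even. By~\eqref{eqfrob}, all $2d$ newforms
belonging to~$F_{\rm I}$ then have coefficient fields of even degree. The proof
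does not bound the number of rational roots of~$F_{\rm II}$ in these weights,
which is why they are absent from Corollary~\ref{corrat}.
\end{rem}

\begin{rem}
The level~$27$ enters through the explicit first-order terms of
Lemma~\ref{lemexp}. For other tame levels, or other supercuspidal types, one
would need to know that some Hecke operator has a non-degenerate first-order
term on every residual eigenspace. We have not proved this.
\end{rem}

\end{document}
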